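\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title[Stable submanifolds in Hermitian symmetric spaces]{Stable submanifolds in Hermitian symmetric spaces and in products of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Hermitian symmetric spaces of compact type in which every compact local minimum of volume is complex for some parallel complex structure: they are exactly the products of complex projective spaces. In a product of $N$ such spaces, it is enough to test variations up to order $2N$. The second variation is not enough: for every $N\ge3$ we construct a stable minimal submanifold that is nowhere complex and whose volume cannot be decreased to order $N-1$. We also classify the compact local minima of volume in every product of simply connected compact rank one symmetric spaces, and show that they all minimize volume in their homology classes.
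\end{abstract}
\maketitle

\section{Introduction}

A basic question in Riemannian geometry is to describe the submanifolds whose volume cannot be decreased by a small perturbation. In a K\"ahler manifold the complex submanifolds have this property, by Wirtinger's inequality, and one would like to know when there are no others. In what follows, the domain $\Sigma$ of an immersion is always compact, connected and without boundary.

The answer is known in the compact symmetric spaces of rank one. Round spheres contain no stable minimal submanifolds, by Simons \cite{Sim}. In $\C P^m$ the stable ones are the complex ones, by Lawson and Simons \cite{LS}. Ohnita \cite{Oh1} treated the remaining spaces.

Riemannian products were studied by Torralbo and Urbano \cite{TU}, Chen and Wang \cite{CW}, Ramirez-Luna \cite{RL}, and Chen and Ramirez-Luna \cite{CRL}. We recall two results. The \emph{projective subspaces} of a space $Z$ below include the points and $Z$ itself; when $Z=S^m$, we mean only these.

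\begin{thm}[\cite{TU,CRL}]\label{split}
Let $Z$ be $S^m$ with $m\ge3$, $\mathbb{H}P^m$ or $\mathbb{O}P^2$, and let $M$ be a Riemannian manifold. Every stable minimal immersion into $Z\times M$ is the product of a projective subspace of $Z$ and a stable minimal immersion into $M$.
\end{thm}

Complex factors do not split off in this way. Let
\begin{equation}\label{X}
X=X_1\times\dots\times X_N,\qquad X_i=\C P^{m_i},
\end{equation}
where $X_i$ has complex structure $J_i$ and any constant holomorphic sectional curvature $\lambda_i^2$. The parallel complex structures of $X$ are $J_\epsilon=\epsilon_1J_1\oplus\dots\oplus\epsilon_NJ_N$, with $\epsilon\in\{\pm1\}^N$.

\begin{thm}[\cite{RL,CRL}]
If $N=2$, every stable minimal immersion into $X$ has even dimension. If its dimension or codimension is two, it is complex for some $J_\epsilon$.
\end{thm}

Chen and Ramirez-Luna \cite{CRL} express the general expectation that stable submanifolds respect an ambient complex structure. We settle this for local minima of volume in all Hermitian symmetric spaces of compact type. Since the second variation is degenerate, the precise meaning of stability turns out to matter.

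An immersion $\Phi$ is a \emph{local minimum} if every smooth variation $\Phi_t$ satisfies $\Vol(\Phi_t)\ge\Vol(\Phi)$ for small $|t|$. It is \emph{stable to order $k$} if every smooth variation satisfies
\begin{equation}\label{order}
\liminf_{t\to0}\ |t|^{-k}\big(\Vol(\Phi_t)-\Vol(\Phi)\big)\ge0.
\end{equation}
Stability to order $2$ means that $\Phi$ is minimal and \emph{stable} in the usual sense. A local minimum is stable to every order.

\begin{thm}\label{main1}
Let $\bar M$ be a Hermitian symmetric space of compact type. Every local minimum in $\bar M$ is complex for some parallel complex structure if and only if $\bar M$ is a product of complex projective spaces.
\end{thm}

The positive direction needs only finitely many derivatives of the volume.

\begin{thm}\label{main2}
An immersion into the product \eqref{X} is stable to order $2N$ if and only if it is complex for some $J_\epsilon$. In particular, $X$ contains no odd-dimensional local minima.
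\end{thm}

For $N=1$ this is the theorem of Lawson and Simons. Proposition \ref{varifold} gives a version for varifolds, with an arbitrary extra factor. The next result shows that the order has to grow with $N$. In particular, the expectation above is false for stability in the usual sense, already in $\C P^3\times\C P^3\times\C P^3$.

\begin{thm}\label{main3}
Suppose that $N\ge3$ and all $m_i\ge3$. There is a stable minimal embedding $(S^2)^N\to X$, none of whose tangent spaces is invariant under any $J_\epsilon$. It is stable to order $N-1$.
\end{thm}

For these products the least sufficient order therefore lies between $N$ and $2N$. We do not determine it, nor do we classify the immersions that are only stable to order $2$. For local minima, on the other hand, we obtain a full classification in products of rank one spaces.

\begin{thm}\label{main4}
Let $\bar M$ be a product of simply connected compact rank one symmetric spaces. Write $\bar M=Z_1\times\dots\times Z_r\times X$, with $Z_a$ as in Theorem \ref{split} and $X$ as in \eqref{X}, where $N\ge0$ and $S^2=\C P^1$. For an immersion $\Phi:\Sigma\to\bar M$, the following are equivalent.
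\begin{itemize}
\item[(i)] $\Phi$ is stable to order $\max\{2,2N\}$.
\item[(ii)] $\Phi$ is a product of projective subspaces of the $Z_a$ and an immersion into $X$ that is complex for some $J_\epsilon$.
\item[(iii)] $\Sigma$ is orientable, and every integral cycle homologous to $\Phi_*[\Sigma]$ has mass at least $\Vol(\Phi)$.
\end{itemize}
\end{thm}

Finally, symmetry cannot be replaced by positive curvature, even with one factor.

\begin{thm}\label{main5}
For every $n\ge3$ there is a K\"ahler metric on $\C P^n$, with positive sectional curvature and $\frac{n-2}{n+2}$-pinched holomorphic sectional curvature, for which $\R P^n$ is totally geodesic and has positive definite second variation.
\end{thm}

We start from the averaging method of \cite{Sim,LS}. For products, the average of the second variations was computed in \cite{CW,RL}, and its sign was found in \cite{CRL}. Its vanishing does not force a tangent plane to be complex. We apply the inequality to all the images of the submanifold under projective transformations of the factors. It then says that volume is a superharmonic function on a noncompact symmetric space; compare the stochastic flows of Elworthy and Rosenberg \cite{ER}. At a minimum this function is constant to high order, which gives a much stronger condition on the tangent planes.

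Non-complex examples were already known in several spaces of higher rank. They include Takeuchi's stable real forms \cite{Tak}, such as the real sphere in a complex quadric, and minimizing cycles of Gluck, Mackenzie and Morgan \cite{GMM}; see also \cite{Oh2}. For the negative direction of Theorem \ref{main1}, we show that Takeuchi's sphere gives a local minimum in every irreducible space of rank at least two.

Section \ref{algebra} contains the linear algebra. In Section \ref{results} we collect the variational formulas and then prove the five theorems.

\section{A criterion for complex planes}\label{algebra}

Let $V=V_0\oplus V_1\oplus\dots\oplus V_N$ be an orthogonal sum of Euclidean spaces, and let $J_i$ be an orthogonal complex structure on $V_i$ for $i\ge1$. We extend the inner product complex \emph{bilinearly}. If $S$ is symmetric and $J$ is an orthogonal complex structure, then
\begin{equation}\label{type}
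\langle[S,J]v,w\rangle=2\sqrt{-1}\,\langle Sv,w\rangle\quad\text{for $v,w$ of type $(1,0)$,}
\end{equation}
and the left side vanishes when $v,w$ have opposite types.

For a subspace $P\subset V$, let $p$ be the orthogonal projection onto $P$. Let $P_i$ and $P_*$ be the compressions of $p$ to $V_i$ and to $V_1\oplus\dots\oplus V_N$. Put
\[
\D(P)^2=\sum_{i=1}^N\|[P_i,J_i]\|^2 .
\]
Let $\mathcal H$ be the space of maps $h=0\oplus h_1\oplus\dots\oplus h_N$ with $h_i$ symmetric and commuting with $J_i$.

\begin{prop}\label{criterion}
Suppose that $\D((1+h)^{1/2}P)=o(|h|^{N-1})$ as $h\to0$ in $\mathcal H$. Then $P_*$ commutes with some $J_\epsilon$. In particular, if $V_0=0$, then $P$ is $J_\epsilon$-invariant.
\end{prop}

\begin{proof}
For $a=(i,\pm)$ with $i\ge1$, let $V_a$ be the $\pm\sqrt{-1}$ eigenspace of $J_i$. Put $E_a=p(V_a)$ and $\bar a=(i,\mp)$, so that $E_{\bar a}=\overline{E_a}$.

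If $g=(1+h)^{1/2}$, the orthogonal projection onto $gP$ is $g(1+ph|_P)^{-1}pg$. Evaluate its quadratic form on $g^{-1}v$, where $v\in V_a$. By \eqref{type} and the hypothesis,
\begin{equation}\label{jet}
\langle(1+ph|_P)^{-1}\beta,\beta\rangle=o(|h|^{N-1})\quad\text{for all $a$ and all }\beta\in E_a .
\end{equation}

Form a graph on the $2N$ symbols $a$, joining $a\ne b$ when $\langle E_a,\overline{E_b}\rangle\ne0$. Conjugation is an automorphism of this graph. We claim that no path joins a vertex to its conjugate.

Otherwise, let $a_0,a_1,\dots,a_r=\bar a_0$ be shortest among all such paths. No two of $a_0,\dots,a_{r-1}$ are equal or conjugate, so $r\le N$. Taking $h=0$ in \eqref{jet} and polarizing shows that $r\ge2$. The vertices
\[
a_0,\dots,a_{r-1},\bar a_0,\dots,\bar a_{r-1}
\]
form a cycle of length $2r$ in which conjugate vertices are opposite. This cycle has no chord, since a chord would give a shorter path from one of its ends to the opposite vertex.

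Choose $v_s\in V_{a_s}$ generically and put $\beta_s=pv_s$. Then
\[
\Pi=\langle\beta_0,\bar\beta_1\rangle\cdots\langle\beta_{r-2},\bar\beta_{r-1}\rangle\langle\beta_{r-1},\beta_0\rangle\ne0 .
\]
In \eqref{jet}, take $\beta=\beta_0$ and
\[
h=\sum_{s=1}^{r-1}t_s(v_s\bar v_s^T+\bar v_sv_s^T)\in\mathcal H,
\qquad ph|_P=\sum_{s=1}^{r-1}t_s(\beta_s\bar\beta_s^T+\bar\beta_s\beta_s^T).
\]
Expand the inverse as a geometric series. The coefficient of $t_1\cdots t_{r-1}$ is
\[
(-1)^{r-1}\sum\langle\beta_0,\bar\gamma_1\rangle\cdots\langle\gamma_{r-2},\bar\gamma_{r-1}\rangle\langle\gamma_{r-1},\beta_0\rangle ,
\]
where $(\gamma_1,\dots,\gamma_{r-1})$ runs over the orderings of $\beta_1,\dots,\beta_{r-1}$, each entry possibly conjugated. A nonzero term gives a walk of length $r$ from $a_0$ to $\bar a_0$ in our cycle. There are exactly two such walks, and each contributes $\Pi$. So the coefficient is $\pm2\Pi\ne0$. Since $r-1\le N-1$, this contradicts \eqref{jet} and proves the claim.

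Conjugation therefore pairs off the components of the graph. Choose one component from each pair. This selects one vertex $(i,\epsilon_i)$ for each $i$. If $a,b$ are selected, then $a$ and $\bar b$ lie in different components, so $\langle E_a,E_b\rangle=0$. Thus $\langle pv,w\rangle=0$ for all $v,w$ of type $(1,0)$ for $J_\epsilon$, and \eqref{type} gives $[P_*,J_\epsilon]=0$.
\end{proof}

\section{Main results}\label{results}

\subsection{Preliminaries}

\subsubsection{Second and higher variations}
Let $\Phi:\Sigma\to\bar M$ be a minimal immersion, with second fundamental form $B$ and shape operators $A_s$. For a normal field $s$ we have $|\nabla s|^2=|\nabla^\perp s|^2+|A_s|^2$. Hence the second variation of volume is
\begin{equation}\label{Q}
Q(s)=\int_\Sigma|\nabla s|^2-\sum_a\langle R(s,e_a)e_a,s\rangle-2|A_s|^2 ,
\end{equation}
where $\{e_a\}$ is an orthonormal tangent frame. The kernel of $Q$ is the space of Jacobi fields. The following lemma is a form of the standard Lyapunov--Schmidt reduction. We write $e^W$ for the time-one flow of a vector field $W$.

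\begin{lem}\label{reduction}
Let $\Phi$ be a stable minimal immersion into a compact manifold $\bar M$. Let $\mathfrak h$ be a finite-dimensional space of vector fields on $\bar M$ such that every Jacobi field is $W^\perp$ for some $W\in\mathfrak h$. Let $H^W$ be the mean curvature of $e^W\Phi$. Then for every smooth variation $\Phi_t$ there is a smooth path $W(t)\in\mathfrak h$, with $W(0)=0$, such that for small $|t|$
\[
\Vol(\Phi_t)\ge\Vol(e^{W(t)}\Phi)-C\|H^{W(t)}\|_{L^2}^2 .
\]
In particular, if $\mathfrak h$ consists of Killing fields, then $\Phi$ is a local minimum.
\end{lem}

\begin{proof}
Passing to a subspace, assume that $W\mapsto W^\perp$ is an isomorphism onto the Jacobi fields. For small $(t,W)$, the immersion $e^{-W}\Phi_t$ is a reparametrization of a normal graph $\exp(s_{t,W})$ over $\Phi$. The section $s_{t,W}$ depends smoothly on $(t,W)$, and its differential in $W$ at the origin is $W\mapsto-W^\perp$. The implicit function theorem gives a path $W(t)$ for which $s=s_{t,W(t)}$ is $L^2$-orthogonal to the Jacobi fields. By stability and ellipticity, $Q(s)\ge c\|s\|_{H^1}^2$ with $c>0$.

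The volume of $e^W\exp(s)$ is the integral of a smooth function of $(x,W,s,\nabla s)$. Taylor expansion in $(s,\nabla s)$ gives
\[
\Vol(\Phi_t)\ge\Vol(e^W\Phi)-C\|H^W\|_{L^2}\|s\|_{L^2}+\tfrac12Q(s)-C(|W|+\|s\|_{C^1})\|s\|^2_{H^1}.
\]
For small $|t|$, the last two terms add up to at least $\frac c4\|s\|_{H^1}^2$. Completing the square proves the lemma.
\end{proof}

\subsubsection{The trace formula in a Riemannian product}
Let $Z\subset\R^L$ be a compact submanifold with second fundamental form $B_Z$. Let $W_1,\dots,W_L$ be the tangential parts of an orthonormal basis of $\R^L$, viewed as vector fields on $Z\times M$. For a plane $P$ tangent to $Z\times M$, put
\[
\tau_Z(P)=\sum_{l=1}^L\frac{d^2}{dt^2}\Big|_{t=0}\operatorname{Jac}_P(e^{tW_l}).
\]
We need the formula of \cite{LS,CW} in pointwise form, with no assumption of minimality.

\begin{lem}
Let $\{e_a\}$ and $\{\eta_b\}$ be orthonormal bases of $P$ and $P^\perp$, and let primes denote components along $Z$. Then
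\begin{equation}\label{trace}
\tau_Z(P)=\sum_{a,b}\Big(2|B_Z(e_a',\eta_b')|^2-\langle B_Z(e_a',e_a'),B_Z(\eta_b',\eta_b')\rangle\Big).
\end{equation}
\end{lem}

\begin{proof}
Each $W=W_l$ is a gradient, so $S=\nabla W$ is symmetric. Along its flow, the first two derivatives of the pulled-back metric are $2S$ and $2\nabla_WS+4S^2$. The second derivative of the Jacobian is therefore
\[
(\Tr_PS)^2+2\sum_{a,b}\langle Se_a,\eta_b\rangle^2+\Tr_P\nabla_WS .
\]
The sum over $l$ is independent of the basis, so we may take each basis vector $E$ to be normal or tangent to $Z$ at the given point. If $E$ is normal, then $W=0$ and $S=\langle B_Z,E\rangle$ there. If $E$ is tangent, then $S=0$ and $\nabla_WS=-\langle B_Z,B_Z(E,E)\rangle$. Summing, and using $\Tr B_Z=\sum_aB_Z(e_a',e_a')+\sum_bB_Z(\eta_b',\eta_b')$, gives \eqref{trace}.
\end{proof}

Take $Z=X_i$, with its Veronese embedding in the traceless Hermitian matrices. By \cite[Lemma 3.1]{RL}, the right side of \eqref{trace} equals $\lambda_i^2\sum_{a,c}(\langle J_ie'_a,e'_c\rangle^2-\langle e'_a,e'_c\rangle^2)$. Since $P_i=\sum_ae_a'(e_a')^T$, we obtain the inequality of \cite{CRL} in the form
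\begin{equation}\label{defect}
\tau_{X_i}(P)=-\tfrac12\lambda_i^2\,\|[P_i,J_i]\|^2\le0 .
\end{equ ation}

\subsection{Stable minimal submanifolds in $\C P^{m_1}\times\dots\times\C P^{m_N}$}

A \emph{varifold} will mean a compactly supported finite measure $\mu$ on the bundle of tangent $n$-planes. Its image under a diffeomorphism $g$ has volume
\[
\mathcal A(g)=\int\operatorname{Jac}_P(g)\,d\mu(P).
\]
We call $\mu$ stable to order $k$ if \eqref{order} holds along the flow of every smooth vector field.

\begin{prop}\label{varifold}
Let $M$ be any Riemannian manifold, and let $\mu$ be a varifold in $X\times M$ that is stable to order $2N$. For every plane $P$ in the support of $\mu$, the endomorphism $P_*$ of $TX$ commutes with some $J_\epsilon$.
\end{prop}

\begin{proof}
Let $G=\prod_iPGL(m_i+1,\C)$ and $K=\prod_iPU(m_i+1)$, with Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$. These groups act on $X\times M$ through the first factor. Under the Veronese embedding, the tangential part of a Hermitian matrix $E$ generates the flow $[z]\mapsto[e^{tE}z]$, up to a fixed rescaling of time. Hence the fields $W_l$ of all the factors together form an orthonormal basis for a $K$-invariant inner product on $\mathfrak p$.

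Since $K$ acts by isometries, $\mathcal A$ is a smooth function on the symmetric space $K\backslash G$. The geodesics through $Kg$ are $t\mapsto Ke^{tW}g$, with $W\in\mathfrak p$. By the chain rule and \eqref{defect}, there is a constant $c>0$ such that
\begin{equation}\label{super}
\Delta\mathcal A(g)=\sum_i\int\tau_{X_i}(g_*P)\operatorname{Jac}_P(g)\,d\mu
\le-c\int\D(g_*P)^2\operatorname{Jac}_P(g)\,d\mu\le0 .
\end{equation}

Use the normal coordinates $W\mapsto Ke^W$. Suppose that the Taylor series of $\mathcal A(e^W)-\mathcal A(1)$ has a first nonzero homogeneous term $q$, of degree $r\le2N$. Stability to order $2N$ gives $q\ge0$, so $r\ge2$. If $\Delta_0$ is the Euclidean Laplacian of $\mathfrak p$, then
\[
\Delta\mathcal A(e^W)=\Delta_0q(W)+O(|W|^{r-1}).
\]
Thus $\Delta_0q\le0$ by \eqref{super}. A nonnegative superharmonic function that vanishes at the origin is zero, which is a contradiction. It follows that $\mathcal A(e^W)-\mathcal A(1)=O(|W|^{2N+1})$, and \eqref{super} gives
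\begin{equation}\label{integral}
\int\D(e^W_*P)^2\,d\mu(P)=O(|W|^{2N-1}).
\end{equation}

Fix $W$. The Taylor coefficients in $t$ of $\D(e^{tW}_*P)^2$ are continuous functions of $P$. The first one that is not identically zero on the support of $\mu$ is nonnegative there, so it has positive integral. By \eqref{integral}, its degree is at least $2N-1$. Since $W$ is arbitrary, every $P$ in the support satisfies $\D(e^W_*P)^2=O(|W|^{2N-1})$. Now $G=Ke^{\mathfrak p}$ and $\D$ is $K$-invariant. Hence
\[
\D(g_*P)=o\big(\operatorname{dist}(g,1)^{N-1}\big)\quad\text{as $g\to1$ in $G$.}
\]

Let $(x_1,\dots,x_N,y)$ be the base point of $P$. The block diagonal matrices fixing the lines $x_i$ form a subgroup of $G$, which the differential identifies with $\prod_iGL_\C(T_{x_i}X_i)$. So $P$ satisfies the hypothesis of Proposition \ref{criterion}, with $V_i=T_{x_i}X_i$ and $V_0=T_yM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
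Let $\Phi$ be stable to order $2N$. Apply Proposition \ref{varifold} to its varifold, with $M$ a point. The finitely many closed sets
\[
C_\epsilon=\{x\in\Sigma:\ d\Phi(T_x\Sigma)\text{ is $J_\epsilon$-invariant}\}
\]
cover $\Sigma$, so one of them has nonempty interior. A minimal immersion into $X$ is real analytic in graph coordinates \cite{Mor}, and $\Sigma$ is connected. Hence this $C_\epsilon$ is all of $\Sigma$. The converse is Wirtinger's inequality.
\end{proof}

\subsection{Stable minimal submanifolds that are not complex}

We now prove Theorem \ref{main3}. Indices are taken modulo $N$.

\subsubsection{The embedding}
Let $\Sigma=Y_1\times\dots\times Y_N$ with $Y_j=\C P^1$, and let $\iota$ denote the complex structure of each $Y_j$. Let $\sigma_i:\C P^1\times\C P^1\to\C P^3\subset X_i$ be the Segre embedding, with image $S_i$. Define $\Phi=(\phi_1,\dots,\phi_N)$ by
\[
\phi_i(y)=\sigma_i(y_i,y_{i+1})\quad(i<N),\qquad\phi_N(y)=\sigma_N(y_N,\bar y_1).
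\]
Each $\sigma_i$ induces a product of round metrics, and therefore so does $\Phi$. Each $\phi_i$ is holomorphic or antiholomorphic in each variable, hence harmonic. So $\Phi$ is a minimal embedding.

There are orthogonal decompositions into $J_i$-invariant subbundles
\[
\phi_i^*TX_i=L_i\oplus L_i'\oplus\nu_i,\qquad L_i=d\phi_i(TY_i),\quad L_i'=d\phi_i(TY_{i+1}).
\]
The plane $T_j=d\Phi(TY_j)$ equals $T\Sigma\cap(L'_{j-1}\oplus L_j)$. It is the graph of an isomorphism $L'_{j-1}\to L_j$, which is complex linear for $j\ne1$ and antilinear for $j=1$. Invariance of a tangent space under $J_\epsilon$ would thus require $\epsilon_1=\dots=\epsilon_N$ and $\epsilon_N=-\epsilon_1$. This is impossible.

\subsubsection{The second variation}
We use a different complex structure for each variable. Define an orthogonal complex structure $I_j$ on $\Phi^*TX$ as follows.
\begin{itemize}
\item For $i\in\{j-1,j\}$, it is $\pm J_i$ on $\phi_i^*TX_i$, with the sign that makes $\phi_i$ holomorphic in $y_j$.
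\item For the other $i$, it is $\pm J_i$ separately on $L_i$, $L_i'$ and $\nu_i$, with signs chosen so that every $T_l$ is invariant.
\end{itemize}
Such a choice exists. The first rule makes $T_j$ invariant. For $l\ne j$, the sign on at least one of $L'_{l-1}$ and $L_l$ is free, because $N\ge3$, and that sign affects only $T_l$.

For $i\notin\{j-1,j\}$, both $\phi_i$ and the decomposition of $\phi_i^*TX_i$ are independent of $y_j$. So $I_j$ is parallel along the $Y_j$-slices of $\Sigma$. For a section $s$ of $\Phi^*TX$ and a unit vector $e\in TY_j$, put
\[
D_js=\nabla_es+I_j\nabla_{\iota e}s .
\]
Since $I_j$ preserves $T\Sigma$, the norms of the tangential and normal parts of $D_js$ do not depend on $e$.

The energy of a map $u$ from a Riemann surface to a K\"ahler manifold is
\[
\int u^*\omega+\frac12\int|du(e)+J\,du(\iota e)|^2 ,
\]
and the first term is a homotopy invariant \cite{Lic}. Differentiating twice gives, on each $Y_j$-slice,
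\begin{equation}\label{energy}
\int_{Y_j}\sum_{f\in\{e,\iota e\}}\big(|\nabla_fs|^2-\langle R(s,f)f,s\rangle\big)=\int_{Y_j}|D_js|^2 .
\end{equation}
Here we work factor by factor. For a factor on which the slice is constant, we use the flat target $(T_{\phi_i}X_i,I_j)$.

Let $Z$ be a holomorphic vector field on one of the $Y_l$. Its flow preserves the holomorphicity of the slices in the factors $j-1,j$, and their constancy in the other factors. Hence $D_j(d\Phi Z)=0$. These fields span $T\Sigma$, so taking normal parts gives
\begin{equation}\label{Btype}
B(\iota e,Z)=I_jB(e,Z)\quad\text{and}\quad(D_jZ)^\perp=0
\end{equation}
for every tangent field $Z$. We also have $B(e,I_jZ)=I_jB(e,Z)$, because $I_j$ is parallel along $Y_j$ and preserves $T\Sigma$. For a normal field $s$, it follows that
\[
\langle D_js,Z\rangle=-\langle s,B(e,Z)\rangle+\langle s,B(\iota e,I_jZ)\rangle=-2\langle A_se,Z\rangle .
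\]
Thus $|(D_js)^\top|^2=2|A_se|^2+2|A_s\iota e|^2$. Integrate \eqref{energy} over the other variables, sum over $j$, and compare with \eqref{Q}. We obtain
\begin{equation}\label{squares}
Q(s)=\sum_{j=1}^N\int_\Sigma|(D_js)^\perp|^2\ge0 .
\end{equation}
So $\Phi$ is stable.

\subsubsection{Jacobi fields and higher variations}

\begin{lem}\label{kernel}
Every Jacobi field of $\Phi$ is the normal part of a holomorphic vector field $W=(W_1,\dots,W_N)$ on $X$.
\end{lem}

\begin{proof}
By \eqref{squares}, a Jacobi field $s$ satisfies $(D_js)^\perp=0$ for all $j$. Tangent fields satisfy the same equations by \eqref{Btype}, and so do holomorphic vector fields of $X$. We may therefore subtract fields of both kinds from $s$.

Let $n_i$ be the $\nu_i$-component of $s$. For $j\notin\{i,i+1\}$, it is a holomorphic map from each $Y_j$-slice to a fixed vector space, so it is independent of $y_j$. Since $TS_i$ is a holomorphic subbundle of $TX_i|_{S_i}$, the other two equations say that $n_i$ is a holomorphic section of the normal bundle of $S_i$. This bundle is $\mathcal O(2,2)\oplus\mathcal O(1,1)^{m_i-3}$. Its space of sections has dimension $9+4(m_i-3)$, which is the dimension of the orbit of $S_i$ under $PGL(m_i+1,\C)$. So $n_i$ comes from a holomorphic vector field on $X_i$, and we may assume that all $n_i$ vanish.

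After subtracting a tangent field, we have $s=\sum_is_i$ with $s_i\in L_i$. Every $D_j$ preserves $L_i$, and $T\Sigma\cap\bigoplus_iL_i=0$. Hence $D_js_i=0$ for all $i,j$. For $j\ne i$, the map $d\phi_i$ trivializes $L_i$ holomorphically along the $Y_j$-slices. It follows that $s_i=d\phi_i(Z_i)$, where $Z_i$ depends only on $y_i$ and is holomorphic. The Segre embedding is equivariant, so $s_i$ extends to a holomorphic vector field on $X_i$.
\end{proof}

View the variables $y_j$ as the vertices of a cycle and the maps $\phi_i$ as its edges. We study $e^W\Phi$ for holomorphic $W$.

Suppose that $W_i=0$ for some $i$. Removing the edge $i$ leaves a path. So we can orient the $Y_j$ in such a way that each $e^{W_l}\phi_l$ with $l\ne i$ is holomorphic or antiholomorphic. The metric pulled back by $\phi_i$ is a sum of round metrics on $Y_i$ and $Y_{i+1}$. Hence the metric induced by $e^W\Phi$ is K\"ahler, with K\"ahler class independent of $W$. Thus $\Vol(e^W\Phi)=\Vol(\Phi)$.

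Suppose that $W_i=W_l=0$ for some $i\ne l$. Removing both edges divides the variables into two arcs. The induced metric is now the Riemannian product of two K\"ahler metrics, one for each arc. Every component of $e^W\Phi$ is holomorphic or antiholomorphic on each of these two factors. So $e^W\Phi$ is harmonic, that is, $H^W=0$.

Therefore each Taylor monomial of $\Vol(e^W\Phi)-\Vol(\Phi)$ involves all $N$ blocks $W_i$, and each Taylor monomial of $H^W$ involves at least $N-1$ of them. This gives
\[
\Vol(e^W\Phi)=\Vol(\Phi)+O(|W|^N),\qquad\|H^W\|_{L^2}=O(|W|^{N-1}).
\]
By Lemmas \ref{reduction} and \ref{kernel}, every smooth variation satisfies $\Vol(\Phi_t)\ge\Vol(\Phi)-C|t|^N$. This completes the proof of Theorem \ref{main3}.\qed

\subsection{Stable minimal submanifolds in products of rank one spaces}

\begin{proof}[Proof of Theorem \ref{main4}]
Assume (i). Repeated use of Theorem \ref{split} writes $\Phi$ as a product of projective subspaces and an immersion $\Phi'$ into $X$. Varying only the last factor shows that $\Phi'$ is stable to order $2N$. Theorem \ref{main2} then gives (ii).

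Assume (ii). Each projective subspace is calibrated by a parallel form on $Z_a$ \cite{Ber}, and $\Phi'$ is calibrated by a normalized power of a K\"ahler form. Let $\psi$ be the exterior product of these forms. It is closed, it restricts to the volume form of $\Sigma$, and it is at most one on products of unit planes in $Z_1,\dots,Z_r,X$.

Let $T$ minimize mass in the integral homology class of $\Phi$ \cite{FF}. For the standard embedding of $Z_a$, the right side of \eqref{trace} is nonpositive, and it vanishes only if
\[
P=(P\cap TZ_a)\oplus(P\cap TZ_a^\perp).
\]
This is the pointwise inequality used in \cite{TU} and \cite[Sections 3.3 and 3.4]{CRL} to prove Theorem \ref{split}. Since $T$ is minimizing, the integral of $\tau_{Z_a}$ over $T$ is nonnegative. So almost every tangent plane of $T$ is a product, and $\mathbf M(T)\ge T(\psi)=\Vol(\Phi)$. This is (iii).

Finally, (iii) implies (i), because all the immersions in a variation represent the same homology class.
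\end{proof}

\subsection{Stable minimal submanifolds in spaces of higher rank}

We recall the bottom of the spectrum of $\nabla^*\nabla$ on vector fields of the unit sphere $S^d$, $d\ge3$. The first eigenvalue is $1$, and its eigenfields are the gradients of linear functions. The next eigenvalue is $d-1$.

\begin{prop}\label{sphere}
Let $M$ be an irreducible Hermitian symmetric space of compact type and rank at least two. For some $d\ge3$ there is a totally geodesic, totally real immersion $S^d\to M$ that is a local minimum.
\end{prop}

\begin{proof}
We use the following standard facts about Jordan triple systems \cite{Loo}. The space $\m=T_oM$ has a triple product $\{x,y,z\}$, symmetric and complex linear in $x,z$ and antilinear in $y$, such that
\[
R(x,y)z=\{x,y,z\}-\{y,x,z\}.
\]
A tripotent $u$, that is, a solution of $\{u,u,u\}=2u$, gives an orthogonal Peirce decomposition $\m=\m_2\oplus\m_1\oplus\m_0$. Here $\{u,u,v\}=kv$ on $\m_k$, and $\{u,v,u\}=0$ on $\m_1\oplus\m_0$. Tripotents lying in each other's space $\m_2$ have the same decomposition. For a tripotent of rank two, $\m_2$ is a spin factor: $\m_2=\C^d$ with $d\ge3$ and
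\begin{equation}\label{spin}
\{x,y,z\}=2\big((x\cdot\bar y)z+(z\cdot\bar y)x-(x\cdot z)\bar y\big).
\end{equation}

Fix such a decomposition, and scale the metric so that it is standard on $\C^d$. By \eqref{spin}, each unit vector $u\in\R^d$ is a tripotent with the same decomposition. Let $u'\in\R^d$ be orthogonal to $u$. The Jacobi operator $R(\cdot,u)u$ then has the following eigenvalues:
\begin{equation}\label{eigen}
4\text{ on }u'\text{ and }Ju,\qquad0\text{ on }Ju'\text{ and }\m_0,\qquad1\text{ on }\m_1 .
\end{equation}
The Lie triple system $\R^d$ gives a totally geodesic, totally real immersion of the sphere $S^d$ of curvature $4$. Since $R$ and $J$ are parallel, its normal bundle is a parallel sum $JTS^d\oplus N_1\oplus N_0$, where $N_k$ has fiber $\m_k$ at $o$. By \eqref{Q} and \eqref{eigen}, $Q$ splits accordingly, and on the three summands
\[
Q(s)=\int|\nabla s|^2-\kappa|s|^2,\qquad\kappa=4,\ d,\ 0 .
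\]

We show that each of these forms is nonnegative and that its kernel consists of restrictions of Killing fields. Lemma \ref{reduction} will then finish the proof. For $v\in T_xM$, let $K_v$ be the Killing field with value $v$ and zero covariant derivative at $x$. Along geodesics from $x$, it is the Jacobi field with these initial data.

On $N_0$ the form is nonnegative. Its kernel consists of parallel sections, and these are the fields $K_v$ with $v\in\m_0$.

On $JTS^d$ the form is nonnegative by the spectrum recalled above. Its kernel is the standard representation of $SO(d+1)$. The restrictions of Killing fields form an invariant subspace of this kernel containing $K_{Ju}\ne0$, so they fill it.

On $N_1$, let $v\in\m_1$. Along a great circle from $o$, we have $K_v=(\cos t)\,v(t)$, where $v(t)$ is parallel. The circle has length $\pi$, so the holonomy of $N_1$ around it is $-1$. The same holds for every great circle. By Fourier series, every section $s$ satisfies $\int|s'|^2\ge\int|s|^2$ on each great circle, with equality only if $s''=-s$. Averaging over the unit tangent bundle gives
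\[
\int|\nabla s|^2\ge d\int|s|^2 .
\]
If equality holds, then $s''=-s$ on all great circles. So $s$ is determined by its values at $o$ and at the antipode, which is at distance $\pi/2$. The fields $K_v$ based at these two points realize all such values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
For products of complex projective spaces, apply Theorem \ref{main2}. Any other $\bar M$ is of the form $M\times M'$, with $M$ as in Proposition \ref{sphere} and $M'$ possibly a point. Projection to $M$ does not increase volume, so $S^d\times\{\mathrm{pt}\}$ is a local minimum in $\bar M$. Every parallel complex structure restricts to $\pm J$ on $TM$, so this sphere is complex for none of them.
\end{proof}

\subsection{K\"ahler metrics of positive curvature}

We change the curvature near $\R P^n$ while hardly changing the metric. The logarithmic cutoff used for this is a standard device; compare \cite{BH}.

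\begin{proof}[Proof of Theorem \ref{main5}]
Let $\omega$ be the Fubini--Study form of holomorphic sectional curvature $4$, with curvature tensor $R_0$. At a point of $\R P^n$, identify the tangent spaces of $\R P^n\subset\C P^n$ with $\R^n\subset\C^n$. Let $R_1$ be one quarter of the curvature tensor defined by \eqref{spin} with $d=n$. It is the curvature tensor of a complex quadric, so its sectional curvature is nonnegative. The quartic $\langle R(Jz,z)z,Jz\rangle$, which determines a K\"ahler curvature tensor, equals $4|z|^4$ for $R_0$ and $2|z|^4-|z\cdot z|^2$ for $R_1$.

Let $\rho$ be the distance to $\R P^n$. In affine coordinates at the given point, $\rho^4=|\operatorname{Im}z|^4+O(|z|^5)$. The part of $|\operatorname{Im}z|^4$ of bidegree $(2,2)$ is $\frac18(2|z|^4+|z\cdot z|^2)$, a multiple of the difference of the two quartics. Put $\theta=\frac9{2(n+2)}<1$. For a suitable constant $c$, the metric $\omega+\sqrt{-1}\,\partial\bar\partial(c\rho^4)$ therefore has curvature $(1-\theta)R_0+\theta R_1$ along $\R P^n$.

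Choose a smooth $\chi:\R\to[0,1]$ that vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. For small $\delta>0$, put
\[
\chi_\delta=\chi(\log\rho/\log\delta),\qquad\omega_\delta=\omega+\sqrt{-1}\,\partial\bar\partial(c\chi_\delta\rho^4).
\]
The cutoff is supported in $\{\rho\le\delta\}$, and $|\nabla^k\chi_\delta|\le C\rho^{-k}/|\log\delta|$ for $1\le k\le4$. Hence $\omega_\delta\to\omega$ in $C^1$. In frames transported from the nearest point of $\R P^n$, the curvature of $\omega_\delta$ is
\[
(1-\theta\chi_\delta)R_0+\theta\chi_\delta R_1+o(1),
\]
uniformly as $\delta\to0$. Its sectional curvature is at least $1-\theta-o(1)$, and its holomorphic sectional curvature lies in $[4-3\theta-o(1),4+o(1)]$. Since $1-\frac34\theta>\frac{n-2}{n+2}$, the curvature conditions hold for small $\delta$.

Complex conjugation is still an isometry. So $\R P^n$ is totally geodesic, with unchanged metric, and $J$ identifies its normal and tangent bundles. The curvature term in \eqref{Q} is $(n+3)|s|^2$ for $R_0$ and $|s|^2$ for $R_1$. For $\omega_\delta$ it is therefore $(n-\frac32)|s|^2$. Gradients of linear functions do not descend from $S^n$ to $\R P^n$, so $\int|\nabla s|^2\ge(n-1)\int|s|^2$. Thus $Q(s)\ge\frac12\int|s|^2$.
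\end{proof}

\end{document}
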